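\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{Canceling Every Systematic Error of a {\sc cnot} Gate with the Shortest Possible Composite Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many applications of a faulty {\sc cnot}-equivalent gate are needed, given ideal single-qubit gates, to produce a {\sc cnot} in which every systematic two-qubit error cancels to first order. The answer is 16. We give the sequence in closed form, and no shorter one exists for any choice of entangling gate. The best earlier construction has length 120 and numerically determined angles. Our sequence reduces an error of norm $\delta$ to at most $56\delta^2$. We also reach any order $n$ with $\mathcal{O}(n^3)$ applications, where nesting the earlier sequence takes about $n^{6.9}$. If the faulty gate can also be run backward, the optimal length is $\Theta(n)$.
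\end{abstract}

\maketitle

The accuracy of a quantum processor is usually limited by its entangling gates. Part of their error is coherent and repeats from one application to the next, as happens with a miscalibrated coupling or a slowly drifting field. A composite pulse sequence \cite{Levitt,Merrill} exploits this repeatability. It applies the faulty gate several times, with single-qubit rotations chosen so that the unknown errors interfere destructively. Each extra gate also brings decoherence and single-qubit error, so the usefulness of a sequence depends strongly on its length \cite{Colmenar}.

Short sequences are available when the form of the error is known. An error in the coupling strength, for example, can be removed by adapting single-qubit sequences \cite{Jones,Ivanov}, and the minimal length for that task is three \cite{Ichikawa}. An arbitrary error is harder to remove, and black-box correction is obstructed when all gates are faulty \cite{Khodjasteh}. With ideal single-qubit gates, Hill's term isolation method suppresses unwanted terms by an inverse power of the number of pulses \cite{Hill}. Calderon-Vargas and Kestner \cite{CVK} canceled all 15 error channels to first order, using 120 faulty gates and angles found by numerical minimization. Each nesting of their sequence squares the error, so order $n$ costs about $n^{\log_2 120}\approx n^{6.9}$ gates. To our knowledge, neither figure has been improved in the published literature.

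Later work has mostly relied on optimal control. Setser, Goerz, and Kestner \cite{Setser} numerically optimized the local gates between applications of a weakly entangling gate. They obtained perfect entanglers with much reduced error, with diminishing returns beyond about 16 applications, but established neither exact cancellation nor a prescribed target gate. Poggi \textit{et al.}\ \cite{Poggi} showed that a continuous evolution is insensitive to every static perturbation when its trajectory is a unitary 1-design, and Hao and Bukov \cite{Hao} characterized the control Hamiltonians for which such trajectories exist. These results leave open how many uses of a fixed faulty gate are needed.

In this Letter we settle that question at first order. We construct a closed-form sequence of 16 faulty {\sc cnot}-equivalent gates that yields a {\sc cnot}, or a controlled rotation by any angle, with all 15 error channels canceled. A dimension count known from decoupling theory \cite{Wocjan} rules out anything shorter. That bound is easily met when the goal is the identity, and our contribution is to meet it while generating entanglement. We then give a second construction, which reaches order $n$ with $4(4n+3)(n+1)^2$ faulty gates. Neither construction uses ancillas, measurements, or the inverse of the faulty gate.

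We write $X,Y,Z$ for the Pauli matrices, $\sigma_{ZX}=Z\otimes X$ and so on, and $\|\cdot\|$ for the operator norm. Our building block is
\begin{equation}\label{eq:block}
U=U_0\,e^{-iE},\qquad U_0=\exp\left[-i\frac{\pi}{4}\sigma_{ZZ}\right].
\end{equation}
The error $E$ is an unknown traceless Hermitian matrix, the same in every application, and $\delta=\|E\|$. This is the error model of Ref.~\cite{CVK}. The ideal gate $U_0$ is locally equivalent to a {\sc cnot}. If it is not native, it can be assembled from a fixed number of applications of any entangling gate \cite{Bremner}, and $E$ then collects their errors. A length-$N$ sequence is a product
\begin{equation}\label{eq:sequence}
\mathcal{U}=k_N\,U\,k_{N-1}\cdots k_1\,U\,k_0,
\end{equation}
where each $k_m$ is an ideal local gate, that is, a tensor product of single-qubit unitaries. We call it corrected to order $n$ if it equals its noise-free value, up to a global phase, with error $\mathcal{O}(\delta^{n+1})$.

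Define the frames $V_1=k_0$ and $V_{m+1}=k_mU_0V_m$. Moving all errors to the right gives the exact expression
\begin{equation}\label{eq:toggle}
\mathcal{U}=V_{N+1}\,e^{-iE_N}\cdots e^{-iE_1},\qquad E_m=V_m^\dagger EV_m .
\end{equation}
The sum of the $E_m$ is traceless and cannot be absorbed in a phase. Hence the sequence is corrected to first order if and only if
\begin{equation}\label{eq:design}
\sum_{m=1}^N V_m^\dagger EV_m=0\quad\text{for every traceless }E,
\end{equation}
which is the discrete form of the 1-design condition \cite{Poggi}.

The lower bound follows as in Ref.~\cite{Wocjan}. By linearity, Eq.~\eqref{eq:design} says that $\sum_mV_m^\dagger MV_m=\frac N4(\tr M)I$ for every matrix $M$. Taking $M=|r\rangle\langle s|$ gives
\begin{equation}
\sum_{m=1}^N\overline{(V_m)_{rt}}\,(V_m)_{su}=\frac N4\,\delta_{rs}\delta_{tu}.
\end{equation}
Each of the 16 matrix entries, read as a function of $m$, is thus a nonzero vector in $\mathbb{C}^N$, and these vectors are mutually orthogonal. Therefore
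\begin{equation}\label{eq:lower}
N\ge16 .
\end{equation}
The argument does not use the form of $U_0$, so no other building block allows a shorter sequence.

It is natural to look for the frames among Clifford gates, as in Pauli twirling, but a parity argument excludes this at every length. Suppose all $k_m$ are Clifford gates, as $U_0$ is. Let $\mathcal{L}$ be the set of the six single-qubit Pauli operators, and let $\mathcal{L}_m=V_m^\dagger\mathcal{L}V_m$, ignoring signs. For a Pauli operator $\sigma\ne I$, Eq.~\eqref{eq:design} forces each Pauli operator to occur an even number of times among the $\pm V_m^\dagger\sigma V_m$. Since $\mathcal{L}_{m+1}=V_m^\dagger(U_0^\dagger\mathcal{L}U_0)V_m$, each Pauli operator lies in an even number of the sets $\mathcal{L}_1,\dots,\mathcal{L}_N$, and also in an even number of $\mathcal{L}_2,\dots,\mathcal{L}_{N+1}$. Thus $\mathcal{L}_{N+1}=\mathcal{L}_1=\mathcal{L}$, which is false for a {\sc cnot}.

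We therefore use four single-qubit twirls that are tilted with respect to one another. Call single-qubit unitaries $s_1,\dots,s_4$ an error basis if $\tr(s_i^\dagger s_j)=2\delta_{ij}$. Examples are $\{I,X,Y,Z\}$ and $\{I,Z,H_+,H_-\}$, where $H_\pm=(X\pm Y)/\sqrt2$. An error basis remains one after multiplication by fixed unitaries on the left and right. Its completeness gives, for any single-qubit unitary $u$ and two-qubit operator $M$,
\begin{equation}\label{eq:twirl}
\sum_{i=1}^4(u\otimes s_i)^\dagger M(u\otimes s_i)=2\,u^\dagger(\tr_2M)\,u\otimes I,
\end{equation}
where $\tr_2$ is the trace over the second qubit.

Given local gates $a_1,\dots,a_8$ and $b_1,\dots,b_8$, define a length-16 sequence by $k_0=k_{16}=I$ and
\begin{equation}\label{eq:k}
\begin{aligned}
k_{2j-1}&=b_ja_j^\dagger, & j&=1,\dots,8,\\
k_{2j}&=U_0^\dagger\,a_{j+1}b_j^\dagger\,U_0^\dagger, & j&=1,\dots,7 .
\end{aligned}
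\end{equation}
With $F=a_1^\dagger U_0$, induction on $j$ gives the frames
\begin{equation}\label{eq:frames}
V_{2j-1}=U_0^\dagger a_jF,\quad V_{2j}=b_jF,\quad V_{17}=U_0b_8F .
\end{equation}
We impose two requirements on the $a_j$ and $b_j$.

The first requirement cancels the error. Four of the $a_j$ must act on the first qubit as $I$ and four as $Z$, while four of the $b_j$ act as $X$ and four as $Y$. Within each of these quartets, the second-qubit factors must form an error basis. Setting $\rho=\tr_2E$ and $\rho'=\tr_2(U_0EU_0^\dagger)$, Eqs.~\eqref{eq:twirl} and \eqref{eq:frames} then give
\begin{multline}\label{eq:sum}
F\Big(\sum_{m=1}^{16}E_m\Big)F^\dagger\\
=2\left(\rho'+Z\rho'Z+X\rho X+Y\rho Y\right)\otimes I .
\end{multline}
Because $U_0$ commutes with $\sigma_{ZI}$, the matrices $\rho$ and $\rho'$ have the same diagonal, so $\rho'+Z\rho'Z=\rho+Z\rho Z$. The right side of Eq.~\eqref{eq:sum} is therefore $4(\tr E)\,I\otimes I=0$, and Eq.~\eqref{eq:design} holds.

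The second requirement makes the gates $k_{2j}$ local. Each $c_j=a_{j+1}b_j^\dagger$ must commute or anticommute with $\sigma_{ZZ}$. Since $U_0^2=-i\sigma_{ZZ}$, we then have
\begin{equation}\label{eq:local}
k_{2j}=\begin{cases}
c_j & \text{if }\{c_j,\sigma_{ZZ}\}=0,\\
i\,c_j\sigma_{ZZ} & \text{if }[c_j,\sigma_{ZZ}]=0 .
\end{cases}
\end{equation}
The remaining product $a_1b_8^\dagger$ must \emph{not} have this property, or $V_{17}$ would be local as well.

To meet both requirements, fix an angle $\alpha$ and define
\begin{equation}\label{eq:g}
g_{p,q}=e^{-iq\alpha X/2}\,e^{-ip\alpha Y/2}.
\end{equation}
The relations $H_\pm YH_\pm=\pm X$ and the anticommutation of the Pauli matrices give, term by term,
\begin{subequations}\label{eq:bases}
\begin{align}
&g_{1,0}\{I,Z,H_+,H_-\}g_{p,0}\notag\\
&\quad=\{g_{p+1,0},\,Zg_{p-1,0},\,H_+g_{p,1},\,H_-g_{p,-1}\},\label{eq:diamond}\\
&g_{0,1}\{I,X,Y,Z\}g_{1,0}\notag\\
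&\quad=\{g_{1,1},\,Xg_{1,1},\,Yg_{1,-1},\,Zg_{1,-1}\},\label{eq:pair}\\
&g_{1,1}\{I,X,Y,Z\}\notag\\
&\quad=\{g_{1,1},\,Xg_{-1,1},\,Yg_{1,-1},\,Zg_{-1,-1}\}.\label{eq:square}
\end{align}
\end{subequations}
The left sides show that all of these sets are error bases. For the $a_j$ we use Eq.~\eqref{eq:diamond} with $p=-1$ and Eq.~\eqref{eq:pair}. For the $b_j$ we use Eq.~\eqref{eq:diamond} with $p=1$ and Eq.~\eqref{eq:square}. Every label $(p,q)$ then occurs equally often among the $a_j$ and the $b_j$, except for one $(-2,0)$ among the $a_j$ and one $(2,0)$ among the $b_j$. We put these two at the ends, as shown in Table~\ref{tab:sequence}.

\begin{table}[t]
\caption{The length-16 sequence. The odd-numbered local gates are $k_{2j-1}=b_ja_j^\dagger$, and the even-numbered ones are listed up to a phase. The quartets with first factor $I$, $Z$, $X$, and $Y$ are given by Eq.~\eqref{eq:diamond} with $p=-1$, Eq.~\eqref{eq:pair}, Eq.~\eqref{eq:diamond} with $p=1$, and Eq.~\eqref{eq:square}, respectively. For a {\sc cnot}, $\alpha=\pi/8$.}
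\label{tab:sequence}
\begin{ruledtabular}
\begin{tabular}{clll}
$j$ & $a_j$ & $b_j$ & $k_{2j}$\\ \hline
1 & $I\otimes Zg_{-2,0}$    & $X\otimes Zg_{0,0}$    & $X\otimes Z$\\
2 & $I\otimes g_{0,0}$      & $Y\otimes Xg_{-1,1}$   & $Y\otimes H_+X$\\
3 & $I\otimes H_+g_{-1,1}$  & $Y\otimes Zg_{-1,-1}$  & $X\otimes H_-$\\
4 & $I\otimes H_-g_{-1,-1}$ & $Y\otimes g_{1,1}$     & $X\otimes I$\\
5 & $Z\otimes g_{1,1}$      & $X\otimes H_+g_{1,1}$  & $Y\otimes XH_+$\\
6 & $Z\otimes Xg_{1,1}$     & $Y\otimes Yg_{1,-1}$   & $X\otimes I$\\
7 & $Z\otimes Yg_{1,-1}$    & $X\otimes H_-g_{1,-1}$ & $X\otimes H_-$\\
8 & $Z\otimes Zg_{1,-1}$    & $X\otimes g_{2,0}$     & $I\otimes I$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The first requirement holds by construction. In the table, $b_j$ and $a_{j+1}$ end in the same factor $g_{p,q}$, which cancels in $c_j$. What remains is built from $X$, $Y$, $Z$, and $H_\pm$, each of which commutes or anticommutes with $Z$. The second requirement therefore holds too.

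The two unmatched labels produce the entanglement. Using $b_8a_1^\dagger=X\otimes e^{-2i\alpha Y}Z$, $U_0\sigma_{XI}=\sigma_{XI}U_0^\dagger$, and $U_0^\dagger\sigma_{IY}U_0=\sigma_{ZX}$, we find
\begin{equation}\label{eq:output}
\begin{aligned}
V_{17}&=\sigma_{XI}\,U_0^\dagger e^{-2i\alpha\sigma_{IY}}U_0\,\sigma_{IZ}\\
&=\sigma_{XI}\,e^{-2i\alpha\sigma_{ZX}}\,\sigma_{IZ}.
\end{aligned}
\end{equation}
Up to local gates, the sequence $\mathcal{U}^{(16)}_\alpha$ of Table~\ref{tab:sequence} is thus a corrected $ZX$ rotation by the arbitrary angle $4\alpha$. Since $\text{\sc cnot}=\exp[-i\frac\pi4(I-\sigma_{ZI})(I-\sigma_{IX})]$, we obtain, up to a global phase,
\begin{equation}\label{eq:cnot}
\text{\sc cnot}=e^{i\frac\pi4(\sigma_{ZI}+\sigma_{IX})}\,\sigma_{XI}\,\mathcal{U}^{(16)}_{\pi/8}\,\sigma_{IZ}+\mathcal{O}(\delta^2).
\end{equation}
Equations \eqref{eq:lower} and \eqref{eq:cnot} are our main result: the minimum length of a first-order corrected {\sc cnot} is exactly 16.

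The remainder can be bounded without assuming that $\delta$ is small. Let $S_m=E_1+\dots+E_m$, so that $S_0=S_{16}=0$. Then $\|S_{m-1}\|\le(m-1)\delta$, $\|S_m\|\le(16-m)\delta$, and $[E_m,S_{m-1}]=[E_m,S_m]$. Hermitian matrices obey $\|e^{-iA}e^{-iB}-e^{-i(A+B)}\|\le\frac12\|[A,B]\|$ \cite{Suzuki}. Applying this to each factor of Eq.~\eqref{eq:toggle} in turn gives
\begin{equation}\label{eq:bound}
\begin{aligned}
\|\mathcal{U}^{(16)}_\alpha-V_{17}\|&\le\frac12\sum_{m=1}^{16}\|[E_m,S_{m-1}]\|\\
&\le\delta^2\sum_{m=1}^{16}\min(m-1,16-m)\\
&=56\,\delta^2 .
\end{aligned}
\end{equation}

Our block is a larger rotation than that of Ref.~\cite{CVK}, but the total interaction time does not increase. The 120 blocks used there are $ZZ$ rotations by $\theta_0/4$, with $\theta_0=\arccos[(\sqrt{13}-1)/4]$, for a total angle $30\theta_0\approx8.2\pi$. Our 16 rotations by $\pi/2$ total $8\pi$.

We now turn to higher orders. At $\alpha=\pi/8$ the output \eqref{eq:output} is locally equivalent to $U_0$, so the sequence can serve as its own building block. Nesting it $r$ times gives order $2^r-1$ at length $16^r$. Third order, for example, takes 256 gates instead of $14\,400$, and order $n$ takes $\mathcal{O}(n^4)$.

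A different construction scales better. Consider the Hermitian unitaries
\begin{equation}\label{eq:R}
R=U\sigma_{IX}U^\dagger,\qquad R_0=U_0\sigma_{IX}U_0^\dagger=\sigma_{ZY}.
\end{equation}
The gate $e^{-i\pi R_0/4}$ is locally equivalent to a {\sc cnot}. Suppose for the moment that $U^\dagger$ is available. We can then rotate by any exact angle about the slightly wrong axis $R$, because $e^{i\varphi R}=Ue^{i\varphi\sigma_{IX}}U^\dagger$. We can also reflect exactly about the right axis, because $R_0$ is itself a local gate. These two operations suffice to carry one axis onto the other. In Sec.~I of the Supplemental Material we use quantum signal processing \cite{Low,Gilyen} to obtain phases, independent of $E$, for which
\begin{equation}\label{eq:T}
T=e^{i\varphi_0R}\prod_{j=1}^{2n+1}\left(R_0R\,e^{i\varphi_jR}\right)
\end{equation}
satisfies
\begin{equation}\label{eq:aligned}
T\,e^{-i\pi R/4}\,T^\dagger=e^{-i\pi R_0/4}+\mathcal{O}(\delta^{n+1}).
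\end{equation}
Since $R=-ie^{i\pi R/2}$, the left side consists of $4n+3$ rotations about $R$ separated by local gates. It uses $U$ and $U^\dagger$ a total of $8n+6$ times.

It remains to build $U^\dagger$ from forward applications. Recursive schemes for this are known \cite{Sardharwalla}, and Chen \cite{Chen} recently achieved the optimal scaling by sweeping the phase of one basis state. For two qubits, that sweep consists of ideal controlled-phase gates, which we do not have. In Sec.~II we show that two nested \emph{local} sweeps, one on each qubit, can take its place. They give $U^\dagger+\mathcal{O}(\delta^L)$ from $4L^2-1$ applications of $U$. With $L=n+1$, each rotation about $R$ costs $4(n+1)^2$ applications, and Eq.~\eqref{eq:aligned} becomes a {\sc cnot} corrected to order $n$ with length
\begin{equation}\label{eq:cubic}
N=4(4n+3)(n+1)^2 .
\end{equation}
This is shorter than the nested length-16 sequence for every $n\ge8$. The constant in the remainder depends on $n$. In Sec.~III we show that $N\ge n+1$ even when $U^\dagger$ is allowed. The linear scaling with access to $U^\dagger$ is therefore optimal. Without it, we do not know where between $n$ and $n^3$ the optimum lies.

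Imperfect single-qubit gates set an error floor, as they do for earlier sequences. Equation \eqref{eq:cnot} contains 17 layers of local gates, compared with 121 in Ref.~\cite{CVK}. If each layer is within $\epsilon$ of its ideal value in operator norm, the triangle inequality and Eq.~\eqref{eq:bound} bound the total error by $56\delta^2+17\epsilon$. All layers are products of Clifford gates and rotations by multiples of $\pi/8$, and between entangling gates the first qubit receives only Pauli pulses. Leakage, and noise that changes during the sequence, lie outside our model.

To summarize, 16 applications of a faulty {\sc cnot}-equivalent gate are necessary and sufficient to produce a {\sc cnot} that is insensitive, to first order, to every systematic error in the logical subspace. A corrected entangling gate thus needs no more faulty gates than a corrected identity does. Correction to arbitrary order is possible at a length cubic in the order, and at the optimal linear length when the faulty gate can be reversed.

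\begin{thebibliography}{99}
\bibitem{Levitt} M.~H. Levitt, Prog. Nucl. Magn. Reson. Spectrosc. \textbf{18}, 61 (1986).
\bibitem{Merrill} J.~T. Merrill and K.~R. Brown, arXiv:1203.6392.
\bibitem{Colmenar} R.~K.~L. Colmenar, U. G\"ung\"ord\"u, and J.~P. Kestner, arXiv:2002.11802.
\bibitem{Jones} J.~A. Jones, Phys. Rev. A \textbf{67}, 012317 (2003).
\bibitem{Ivanov} S.~S. Ivanov and N.~V. Vitanov, arXiv:1503.08788.
\bibitem{Ichikawa} T. Ichikawa, U. G\"ung\"ord\"u, M. Bando, Y. Kondo, and M. Nakahara, Phys. Rev. A \textbf{87}, 022323 (2013).
\bibitem{Khodjasteh} K. Khodjasteh and L. Viola, Phys. Rev. A \textbf{80}, 032314 (2009).
\bibitem{Hill} C.~D. Hill, Phys. Rev. Lett. \textbf{98}, 180501 (2007).
\bibitem{CVK} F.~A. Calderon-Vargas and J.~P. Kestner, Phys. Rev. Lett. \textbf{118}, 150502 (2017), arXiv:1607.04638.
\bibitem{Setser} A.~A. Setser, M.~H. Goerz, and J.~P. Kestner, arXiv:1804.08783.
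\bibitem{Poggi} P.~M. Poggi, G. De Chiara, S. Campbell, and A. Kiely, Phys. Rev. Lett. \textbf{132}, 193801 (2024).
\bibitem{Hao} Y. Hao and M. Bukov, arXiv:2610.24039.
\bibitem{Wocjan} P. Wocjan, M. R\"otteler, D. Janzing, and T. Beth, Quantum Inf. Comput. \textbf{2}, 133 (2002).
\bibitem{Bremner} M.~J. Bremner \textit{et al.}, Phys. Rev. Lett. \textbf{89}, 247902 (2002).
\bibitem{Suzuki} M. Suzuki, J. Math. Phys. \textbf{26}, 601 (1985).
\bibitem{Low} G.~H. Low, T.~J. Yoder, and I.~L. Chuang, Phys. Rev. X \textbf{6}, 041067 (2016).
\bibitem{Gilyen} A. Gily\'en, Y. Su, G.~H. Low, and N. Wiebe, arXiv:1806.01838.
\bibitem{Sardharwalla} I.~S.~B. Sardharwalla, T.~S. Cubitt, A.~W. Harrow, and N. Linden, arXiv:1602.07963.
\bibitem{Chen} Z. Chen, arXiv:2612.33389.
\bibitem{Halmos} P.~R. Halmos, Trans. Am. Math. Soc. \textbf{144}, 381 (1969).
\bibitem{Laakso} T.~I. Laakso, V. V\"alim\"aki, M. Karjalainen, and U.~K. Laine, IEEE Signal Process. Mag. \textbf{13}, 30 (1996).
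\bibitem{Cedzich} C. Cedzich, T. Ryb\'ar, A.~H. Werner, A. Alberti, M. Genske, and R.~F. Werner, Phys. Rev. Lett. \textbf{111}, 160601 (2013).
\end{thebibliography}

\onecolumngrid
\clearpage
\begin{center}
\textbf{\large Supplemental Material}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Throughout, $n$ and $L$ are fixed while $\delta\to0$. Implied constants may depend on $n$ and $L$ but not on $E$. Indices in products increase from left to right. We use Jordan's lemma \cite{Halmos}: given two Hermitian unitaries on a finite-dimensional space, the space is an orthogonal sum of one- and two-dimensional subspaces that are invariant under both. We take these blocks to be irreducible. On a two-dimensional block neither operator is then a scalar, so both are traceless.

\section{I. \ Phases that correct the rotation axis to arbitrary order}

Here we prove Eq.~\eqref{eq:aligned}. We use the following result of quantum signal processing (Theorems 3 and 5 of Ref.~\cite{Gilyen}, written in the variable $\beta=\arccos x$; see also Ref.~\cite{Low}). Let $f(\beta)=\sum_kf_ke^{ik\beta}$, where $k$ runs over $-d,-d+2,\dots,d$ and the $f_k$ are real. If $|f(\beta)|\le1$ for all real $\beta$, then there are real phases $\varphi_0,\dots,\varphi_d$ such that, for $0\le\beta\le\pi$,
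\begin{equation}\label{eq:qsp}
e^{i\varphi_0Z}\prod_{j=1}^d\left(e^{i\beta X}e^{i\varphi_jZ}\right)
=\operatorname{Re}f(\beta)\,I+i\operatorname{Im}f(\beta)\,X+iy(\beta)Y+iz(\beta)Z,
\end{equation}
with $y$ and $z$ real. Unitarity gives $y^2+z^2=1-|f|^2$.

We want $f$ to approximate $e^{i\beta/2}$ near $\beta=0$. Set $d=2n+1$ and
\begin{equation}\label{eq:f}
f(\beta)=e^{i\beta/2}\left[1-\zeta(\beta)\right],\qquad
\zeta(\beta)=\frac{\sqrt2}{J}\int_0^\beta e^{-it/2}\sin^dt\,dt,\qquad
J=\int_0^\pi\cos\left(\frac t2-\frac\pi4\right)\sin^dt\,dt .
\end{equation}
This is the maximally flat fractional delay filter of classical signal processing \cite{Laakso}. We verify the hypotheses directly.

Expanding $\sin^dt$ in exponentials and integrating gives $f(\beta)=\sum_kf_ke^{ik\beta}+Ce^{i\beta/2}$, with $k$ odd and $|k|\le d$. Hence $f(0)+f(\pi)=(1+i)C$. The symmetry of $\sin^dt$ about $t=\pi/2$ gives $\zeta(\pi)=\sqrt2\,e^{-i\pi/4}=1-i$. Thus $f(\pi)=-1=-f(0)$, and $C=0$. Since $d$ is odd, $\zeta(-\beta)=\overline{\zeta(\beta)}$. It follows that $f(-\beta)=\overline{f(\beta)}$, so the $f_k$ are real.

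The function $|f|$ is even and has period $\pi$, so it is enough to bound it for $0\le\beta\le\pi/2$. There the integrand of $\zeta$ has argument in $[-\pi/4,0]$, which gives $\operatorname{Re}\zeta\ge|\zeta|/\sqrt2$. The cosine in $J$ is at least $1/\sqrt2$, so $J\ge\sqrt2\int_0^{\pi/2}\sin^dt\,dt$ and $|\zeta|\le1$. Therefore
\begin{equation}
|f|^2=1-2\operatorname{Re}\zeta+|\zeta|^2\le1-\sqrt2\,|\zeta|+|\zeta|^2\le1 .
\end{equation}
Phases satisfying Eq.~\eqref{eq:qsp} thus exist, and they depend only on $n$. Because $\zeta=\mathcal{O}(\beta^{2n+2})$, both $f-e^{i\beta/2}$ and $y^2+z^2$ are $\mathcal{O}(\beta^{2n+2})$. The product in Eq.~\eqref{eq:qsp} is therefore $e^{i\beta X/2}+\mathcal{O}(\beta^{n+1})$.

Insert these phases in Eq.~\eqref{eq:T} and apply Jordan's lemma to $R$ and $R_0$. We have $\|R-R_0\|\le2\delta<2$. On a one-dimensional block this forces $R=R_0$, and Eq.~\eqref{eq:aligned} holds exactly. On a two-dimensional block, choose an orthonormal basis in which
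\begin{equation}
R=Z,\qquad R_0=Z\cos\beta+Y\sin\beta,\qquad 0<\beta<\pi .
\end{equation}
Then $2\sin(\beta/2)\le\|R-R_0\|$, so $\beta=\mathcal{O}(\delta)$. Also $R_0R=e^{i\beta X}$, so $T$ is the product in Eq.~\eqref{eq:qsp} and equals $e^{i\beta X/2}+\mathcal{O}(\delta^{n+1})$. Finally, $e^{i\beta X/2}Re^{-i\beta X/2}=e^{i\beta X}Z=R_0$. This proves Eq.~\eqref{eq:aligned} on every block.

\section{II. \ Reversing the faulty gate with single-qubit phase sweeps}

For a unitary $A$, a Hermitian unitary $\sigma$, and an integer $L\ge2$, define the sweep
\begin{equation}\label{eq:sweep}
\mathcal{S}_\sigma[A]=\prod_{l=0}^{L-1}\left(A\,e^{i\pi l\sigma/L}\right).
\end{equation}
On a space of dimension $D$ it satisfies
\begin{equation}\label{eq:trace}
\left|\tr\mathcal{S}_\sigma[A]\right|\le D\left(\tfrac12\|A\sigma+\sigma A\|\right)^L .
\end{equation}
This estimate comes from the cyclic trace argument of Refs.~\cite{Cedzich,Chen}, which we repeat for completeness. Put $\Pi_\pm=(I\pm\sigma)/2$ and $\omega=e^{2\pi i/L}$. Up to a phase, the trace in Eq.~\eqref{eq:trace} is the value at $w=1$ of the polynomial
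\begin{equation}
h(w)=\tr\prod_{l=0}^{L-1}\left[A\left(\Pi_-+w\,\omega^l\,\Pi_+\right)\right].
\end{equation}
Replacing $w$ by $\omega w$ permutes the factors cyclically and leaves $h$ unchanged. As $h$ has degree at most $L$, only its constant and leading terms survive:
\begin{equation}
h(w)=\tr\left[(\Pi_-A\Pi_-)^L\right]+w^L\omega^{L(L-1)/2}\tr\left[(\Pi_+A\Pi_+)^L\right].
\end{equation}
Equation \eqref{eq:trace} follows because $\Pi_\pm A\Pi_\pm=\pm\frac12\Pi_\pm(A\sigma+\sigma A)\Pi_\pm$ and the ranks of $\Pi_\pm$ add up to $D$.

In two dimensions, a unitary with small trace squares to nearly a scalar. In four dimensions, a small trace leaves one eigenvalue parameter undetermined. Our first sweep reduces the spectrum to this one parameter, and the second removes it.

The first sweep acts on the first qubit:
\begin{equation}
P=\mathcal{S}_{\sigma_{ZI}}[A],\qquad A=U\,\sigma_{XI}\,e^{i\pi\sigma_{IZ}/(4L)} .
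\end{equation}
It contains $L$ applications of $U$, and all of its factors have determinant one. At $E=0$ the gate $A$ anticommutes with $\sigma_{ZI}$. Since $\|U-U_0\|\le\delta$, Eq.~\eqref{eq:trace} gives $|\tr P|\le4\delta^L$.

We also need the value of $P^2$ at $E=0$. There every factor commutes with $\sigma_{IZ}$, so $P=\widetilde P\,e^{i\pi\sigma_{IZ}/4}$ with $\widetilde P=\mathcal{S}_{\sigma_{ZI}}[U_0\sigma_{XI}]$. On each eigenspace of $\sigma_{IZ}$, the operator $\widetilde P$ is a $2\times2$ matrix of determinant $(-1)^L$, and its trace vanishes by Eq.~\eqref{eq:trace}. Hence $\widetilde P^2=(-1)^{L+1}I$. Restoring $E$, we get
\begin{equation}\label{eq:nominal}
P^2=(-1)^{L+1}\,i\sigma_{IZ}+\mathcal{O}(\delta).
\end{equation}

Since $P\in\mathrm{SU}(4)$, its characteristic polynomial is $\lambda^4-e_1\lambda^3+e_2\lambda^2-\overline{e_1}\lambda+1$, with $e_1=\tr P$ and $e_2$ real. Dividing by $\lambda^2$ shows that every eigenvalue obeys
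\begin{equation}\label{eq:realpart}
\operatorname{Re}(\lambda^2)=-\frac{e_2}{2}+\mathcal{O}(\delta^L).
\end{equation}
By Eq.~\eqref{eq:nominal}, each eigenvalue $\lambda^2$ of $P^2$ is within $\mathcal{O}(\delta)$ of $i$ or $-i$. Thus $e_2=\mathcal{O}(\delta)$, and we may define $\eta=\arccos(-e_2/2)=\pi/2+\mathcal{O}(\delta)$. Near $\pm i$, a point of the unit circle is a smooth function of its real part. Equation \eqref{eq:realpart} therefore gives $\lambda^2=e^{\pm i\eta}+\mathcal{O}(\delta^L)$. Let $G$ be the Hermitian unitary that equals $\pm1$ on the eigenvectors of $P^2$ with eigenvalue near $\pm i$. Then
\begin{equation}\label{eq:Q}
P^2=Q+\mathcal{O}(\delta^L),\qquad Q=e^{i\eta G},\qquad G=-iP^2+\mathcal{O}(\delta)=(-1)^{L+1}\sigma_{IZ}+\mathcal{O}(\delta).
\end{equation}
The quantities $\eta$ and $G$ depend on $E$, but they enter only the analysis.

The second sweep acts on the second qubit. Apply Jordan's lemma to $G$ and $\sigma_{IX}$. Their anticommutator is $\mathcal{O}(\delta)$, whereas it would equal $\pm2$ on a one-dimensional block. For small $\delta$ there are therefore two blocks, both of dimension two. On each of them $G$ and $\sigma_{IX}$ are traceless, so $B=\mathcal{S}_{\sigma_{IX}}[Q]$ restricts to an element of $\mathrm{SU}(2)$. Equation \eqref{eq:Q} gives $Q\sigma_{IX}+\sigma_{IX}Q=\mathcal{O}(\delta)$. By Eq.~\eqref{eq:trace}, the trace of $B$ on each block is then $\mathcal{O}(\delta^L)$. The $\mathrm{SU}(2)$ identity $B^2+I=(\tr B)B$ shows that $B^2=-I+\mathcal{O}(\delta^L)$ on both blocks. Replacing each of the $2L$ occurrences of $Q$ in $B^2$ by $P^2$ adds an error of the same order, so
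\begin{equation}\label{eq:return}
\left(\mathcal{S}_{\sigma_{IX}}[P^2]\right)^2=-I+\mathcal{O}(\delta^L).
\end{equation}
The left side is a product of local gates and $4L^2$ applications of $U$, and its leftmost factor is $U$. Deleting that factor leaves a sequence of length $4L^2-1$ that equals $-U^\dagger+\mathcal{O}(\delta^L)$. The sign is a global phase. Substituting this sequence, with $L=n+1$, for the $4n+3$ occurrences of $U^\dagger$ in Eq.~\eqref{eq:aligned} preserves the order of the remainder and gives the length \eqref{eq:cubic}.

\section{III. \ Lower bound on the length at arbitrary order}

Consider a sequence of local gates and $N$ applications of $U$ or $U^\dagger$ that implements a {\sc cnot} corrected to order $n$. Restrict to errors in the coupling angle, $U=e^{-i\theta\sigma_{ZZ}/2}$ with $\theta$ near $\pi/2$. With $w=e^{i\theta}$ and $\Pi_\pm=(I\pm\sigma_{ZZ})/2$,
\begin{equation}
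U=e^{-i\theta/2}\left(\Pi_++w\,\Pi_-\right),\qquad
U^\dagger=e^{-i\theta/2}\left(w\,\Pi_++\Pi_-\right).
\end{equation}
The sequence therefore equals $e^{-iN\theta/2}M(w)$, where $M$ is a matrix polynomial of degree at most $N$. Let $K(w)$ be the traceless part of $\text{\sc cnot}\cdot M(w)$. Correction to order $n$ implies $K(e^{i\theta})=\mathcal{O}(|\theta-\pi/2|^{n+1})$, so every entry of $K$ is divisible by $(w-i)^{n+1}$. On the other hand, $M(1)$ is a product of local gates and is not proportional to a {\sc cnot}, so $K(1)\ne0$. Some entry of $K$ is thus a nonzero polynomial of degree at least $n+1$, which proves $N\ge n+1$.

\end{document}
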